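\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{problem}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wt}{\mathbf{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\polyI}{|\mathcal{I}|^{\Oh(1)}}
\newcommand{\prob}[1]{\textsc{MAS}/\mathrm{PT}_{#1}}
\DeclareMathOperator{\MinST}{MinST}
\DeclareMathOperator{\MaxST}{MaxST}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\mas}{mas}
\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sg}{sg}

\title{\textsc{Acyclic Subgraphs Between the Minimum\\ and the Maximum Spanning Tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

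\begin{document}
\maketitle

\begin{abstract}
We study the weighted \textsc{Maximum Acyclic Subgraph (MAS)} problem. By a 1986 theorem of Poljak and Turz\'{i}k, a weakly-connected oriented graph of total weight $\wt(G)$ has an acyclic subgraph of weight at least $\wt(G)/2+\MinST(G)/4$, where $\MinST(G)$ is the weight of a minimum spanning tree. It has been open whether weighted \textsc{MAS} is fixed-parameter tractable above this bound.

We show that the bound remains true with the \emph{maximum} spanning tree. The new bound and the trivial bound $\MaxST(G)$ together form the best possible guarantee in terms of $\wt(G)$ and $\MaxST(G)$. We then classify the complexity of exceeding by $k$ the guarantee
\[\wt(G)/2+\big((1-\theta)\MinST(G)+\theta\MaxST(G)\big)/4,\qquad 0\le\theta\le 1.\]
\begin{itemize}
\item For every $\theta<1$, the problem is solvable in time $2^{\Oh(k/(1-\theta))}\cdot\polyI$ and has a polynomial kernel, even for rational weights not less than $1$.
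\item For $\theta=1$ and integer weights, the problem is $\mathsf{W}[1]$-hard and belongs to $\mathsf{XP}$.
\end{itemize}
The case $\theta=0$ answers the question of Etscheid and Mnich for \textsc{MAS}, and two questions of Khargeliia and Sagunov. All three results start from one family of vertex orderings, which embeds a signed cut problem into \textsc{MAS}.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of \textsc{Maximum Acyclic Subgraph} (\textsc{MAS}) is a digraph $G$ with positive edge weights $\wt$. The goal is to compute $\mas(G)$, the largest weight of a subgraph without directed cycles. Every edge points forward in a vertex ordering or in its reverse, so $\mas(G)\ge\wt(G)/2$. Asking for $k$ more than this was one of the first \emph{above-guarantee} parameterizations~\cite{MRS}. For integer weights, Gutin, Kim, Szeider and Yeo~\cite{GKSY} proved it fixed-parameter tractable ($\mathsf{FPT}$).

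Spanning trees give better guarantees. Let $G$ be weakly connected and \emph{oriented}, that is, without loops and without parallel or opposite edges. Poljak and Turz\'{i}k~\cite{PT} proved that
\begin{equation}\label{eq:pt}
\mas(G)\ge \wt(G)/2+\MinST(G)/4 .
\end{equation}
For unit weights, \textsc{MAS} above \eqref{eq:pt} is $\mathsf{FPT}$, as shown by Crowston, Gutin and Jones~\cite{CGJ} and by Mnich, Philip, Saurabh and Such\'{y}~\cite{MPSS}. Etscheid and Mnich~\cite{EM} improved this to single-exponential time and a kernel with $\Oh(k)$ vertices. They asked whether such results extend to weighted graphs. Lill, Petrova and Weber~\cite{LPW} answered this for \textsc{Max Cut}, and the case of \textsc{MAS} remained open.

Recently, Khargeliia and Sagunov~\cite{KS} considered the guarantee $\mas(G)\ge\MaxST(G)$. Above it, they gave a $2^{k^{\Oh(1)}}\cdot\polyI$-time algorithm for integer weights and an $\mathsf{XP}$-algorithm for rational weights not less than one. They asked again whether weighted \textsc{MAS} above \eqref{eq:pt} is $\mathsf{FPT}$, for integer and for rational weights \cite[Open Question 3]{KS}. They also asked whether any weighted problem has a polynomial kernel above either of the two tree guarantees \cite[Open Question 5]{KS}.

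The two guarantees have different weaknesses. The bound \eqref{eq:pt} gains nothing from a heavy spanning tree if a light one exists as well. The bound $\MaxST(G)$ gains nothing from the edges outside the tree. We ask whether one can have half of the total weight and a bonus for the \emph{heaviest} tree. To measure how much of that bonus can be used algorithmically, for $\theta\in[0,1]$ we put
\[\PT_\theta(G)=\frac{\wt(G)}2+\frac{(1-\theta)\MinST(G)+\theta\MaxST(G)}4 .\]

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Maximum Acyclic Subgraph Above} $\PT_\theta$ \ ($\prob{\theta}$)\\[2pt]
\emph{Input:} A weakly-connected oriented graph $G$, weights $\wt:E(G)\to\mathbb{Q}_{\ge1}$, and an integer $k\ge0$.\\
\emph{Task:} Decide whether $\mas(G)\ge\PT_\theta(G)+k$.
\end{minipage}}
\end{center}

\subparagraph{Our contribution.}
Our first result is that $\PT_\theta$ is a valid guarantee all the way up to $\theta=1$.

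\begin{theorem}\label{thm:bound}
Let $G$ be an oriented graph with positive edge weights, and let $T$ be any spanning tree of $G$. An acyclic subgraph of weight at least $\wt(G)/2+\wt(T)/4$ exists and can be found in polynomial time.
\end{theorem}

Consequently $\mas(G)\ge\max\{\MaxST(G),\PT_1(G)\}$, and no better bound in terms of $\wt(G)$ and $\MaxST(G)$ exists (Proposition~\ref{prop:tight}). The theorem does not follow from the framework of~\cite{PT}, which applies equally to cuts, because it is false for cuts. Take $K_6$ with weight $2$ on a spanning star and weight $1$ elsewhere. Its maximum cut has weight $12$, while $\wt(G)/2+\MaxST(G)/4=12.5$.

Our main algorithmic result covers every guarantee in the family except the last one.

\begin{theorem}\label{thm:fpt}
For every rational $\theta\in[0,1)$, $\prob{\theta}$ can be solved in time $2^{\Oh(k/(1-\theta))}\cdot\polyI$, and it admits a polynomial kernel.
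\end{theorem}

For $\theta=0$, this answers both versions of Open Question 3 of~\cite{KS}, and gives a positive answer to their Open Question 5. With integer weights the theorem also applies to general digraphs, after cancelling opposite edges and gluing the components at a vertex. So it contains the fixed-parameter tractability of \textsc{MAS} proved in~\cite{GKSY,CGJ,MPSS,EM}.

The proof needs no reduction rules. We show that relative to a DFS tree, \textsc{MAS} contains a signed \textsc{Max Cut} instance on the same vertex set. Either this instance has a cut that provides the excess $k$, or the graph has treewidth two outside a set of $\Oh(k/(1-\theta))$ vertices.

Our last result shows that the range of $\theta$ in Theorem~\ref{thm:fpt} cannot be extended.

\begin{theorem}\label{thm:limit}
$\prob{1}$ with integer weights is $\mathsf{W}[1]$-hard parameterized by $k$, and it can be solved in time $n^{k^{\Oh(1)}}\cdot\polyI$.
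\end{theorem}

\subparagraph{Related work.}
Gutin and Yeo~\cite{GY} showed for cuts that the minimum spanning tree in \eqref{eq:pt} can be replaced by any DFS tree. We use the idea behind this bound, splitting a DFS tree into two forests of induced stars, in Lemma~\ref{lem:long}. Lower bounds on $\mas(G)$ of a different kind come from the procedure of Berger and Shor~\cite{BS}; see Zhou~\cite{Zhou} for a recent weighted treatment.

Bounding the excess over a guarantee through the moments of a low-degree polynomial goes back to \cite{GKSY,AGKSY}. Our compression step follows the protrusion approach to kernelization~\cite{meta}, and we shrink the weights as in~\cite{EKMR}. The ordering construction of Section~\ref{sec:orderings} is, to our knowledge, new.

\subparagraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and collects standard tools. Section~\ref{sec:orderings} constructs our orderings and proves Theorem~\ref{thm:bound}. Sections~\ref{sec:fpt} and~\ref{sec:limit} prove Theorems~\ref{thm:fpt} and~\ref{thm:limit}. Section~\ref{sec:concl} lists what remains open.

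\section{Preliminaries}\label{sec:prelim}

\subparagraph{Notation.}
We write $uv$ for the edge directed from $u$ to $v$, and $n=|V(G)|$. Trees, paths in trees, distances and treewidth refer to the underlying undirected graph. The edges of a spanning tree keep their directions from $G$. For an edge set or a subgraph $F$, its total weight is $\wt(F)$.

For a vertex ordering $\pi$, let $\sg_\pi(u,v)$ be $1$ if $u$ precedes $v$ and $-1$ if $v$ precedes $u$. Let $\fw(\pi)$ be the total weight of the edges that point forward. Then $\mas(G)=\max_\pi\fw(\pi)$, and
\begin{equation}\label{eq:val}
\fw(\pi)=\frac{\wt(G)+\val(\pi)}2,\qquad\text{where}\quad \val(\pi)=\sum_{uv\in E(G)}\wt(uv)\sg_\pi(u,v).
\end{equation}

\subparagraph{Orderings and treewidth.}
Two orderings that agree on their common vertices can be merged, by interleaving them between consecutive common vertices.

\begin{observation}\label{obs:glue}
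If orderings of $V_1$ and $V_2$ agree on $V_1\cap V_2$, then some ordering of $V_1\cup V_2$ extends both.
\end{observation}

This justifies the usual dynamic program over a tree decomposition, with one table entry for each ordering of a bag.

\begin{proposition}[folklore]\label{prop:tw}
Given a weighted digraph with a tree decomposition of width $t$, an ordering maximizing $\fw$ can be found in time $2^{\Oh(t\log t)}\cdot\polyI$. The same holds if we prescribe the order of a vertex set contained in all bags.
\end{proposition}

\subparagraph{Polynomials and weights.}
The mean of a multilinear polynomial on $\{-1,1\}^n$ is its constant term. If the polynomial is given as a list of monomials, the method of conditional expectations finds in polynomial time a point where its value is at least the mean. The variance is the sum of squares of the other coefficients.

\begin{proposition}\label{prop:bonami}
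If $Q$ is a polynomial of degree at most $4$ on $\{-1,1\}^n$ with mean $0$ and variance $\sigma^2$, then $\max Q\ge\sigma/162$.
\end{proposition}
\begin{proof}
Bonami's inequality \cite[Chapter 9]{OD} gives $\E Q^4\le 9^4\sigma^4$. H\"older's inequality gives $\sigma^6\le(\E|Q|)^2\cdot\E Q^4$. Hence $\E|Q|\ge\sigma/81$. As the mean is zero, $\max Q\ge\E\max\{Q,0\}=\E|Q|/2$.
\end{proof}

\begin{proposition}[Frank and Tardos \cite{FT}]\label{prop:ft}
Given $z\in\mathbb{Q}^d$ and a positive integer $M$, one can find in polynomial time a vector $\bar z\in\mathbb{Z}^d$ with $\|\bar z\|_\infty\le2^{4d^3}M^{d(d+2)}$ such that $z\cdot b$ and $\bar z\cdot b$ have the same sign for all $b\in\mathbb{Z}^d$ with $\|b\|_1\le M-1$.
\end{proposition}

\section{Orderings from two-colorings}\label{sec:orderings}

Throughout this section, $G$ is an oriented graph with positive weights and $T$ is a spanning tree of $G$. We associate an ordering with each two-coloring of the vertices. For a random coloring, every edge of $T$ points forward with probability $3/4$, and every other edge with probability exactly $1/2$.

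\subsection{The excess polynomial}

\begin{definition}[Rankings and leading edges]
A \emph{ranking} is an enumeration $e_1,\ldots,e_{n-1}$ of $E(T)$. For an edge $f=uv$ of $G$, let $P_f$ be the edge set of the path from $u$ to $v$ in $T$. The \emph{leading edge} $\ell(f)$ is the edge of $P_f$ with the smallest index. We put $d(f)=1$ if the path from $u$ to $v$ traverses $\ell(f)$ along its direction, and $d(f)=-1$ otherwise.
\end{definition}

For a coloring $\chi:V(G)\to\{-1,1\}$ and a tree edge $e=ab$, let $s_e=\chi(a)\chi(b)$. For $F\subseteq E(T)$, let $s_F=\prod_{e\in F}s_e$. Since $T$ is a tree, the signs $s_e$ are independent and uniform when $\chi$ is uniformly random.

\begin{definition}[Excess polynomial]
The \emph{excess polynomial} of a ranking is
\begin{equation}\label{eq:Q}
Q(\chi)=\sum_{f\in E(G)}\wt(f)\,d(f)\,\big(s_{\ell(f)}+s_{P_f-\ell(f)}\big)\;-\;\wt(T).
\end{equation}
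\end{definition}

For $f=uv$ we have $s_{P_f-\ell(f)}=s_{\ell(f)}\chi(u)\chi(v)$. So $Q$ has degree at most $4$ in the variables $\chi(v)$.

\begin{lemma}\label{lem:Q}
The polynomial $Q$ has mean zero. Given $\chi$, one can construct in polynomial time an ordering $\pi$ with
\[\fw(\pi)\ge\wt(G)/2+\wt(T)/4+Q(\chi)/4 .\]
\end{lemma}
\begin{proof}
A tree edge $f$ contributes $\wt(f)(s_f+1)$ to the sum in \eqref{eq:Q}. Any other edge has $|P_f|\ge2$, because $G$ is oriented, so both of its monomials are non-constant. Hence $\E Q=0$.

Choose $y:V(G)\to\mathbb{Q}$ such that $y(b)-y(a)=s_{e_i}2^{-i}$ for every tree edge $e_i=ab$. On any path of $T$, the term of the edge with the smallest index outweighs all other terms together. Thus $y$ is injective, and for every edge $f=uv$ of $G$ the sign of $y(v)-y(u)$ is $d(f)s_{\ell(f)}$.

Sort each color class of $\chi$ by increasing $y$. Let $\pi^+$ and $\pi^-$ be the two orderings obtained by putting one sorted class in front of the other. If the endpoints of $f=uv$ have different colors, then $f$ points forward in exactly one of them. If they have the same color, then $\sg(u,v)=d(f)s_{\ell(f)}$ in both. In either case,
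\[\sg_{\pi^+}(u,v)+\sg_{\pi^-}(u,v)=d(f)\,s_{\ell(f)}\big(1+\chi(u)\chi(v)\big).\]
Multiplying by $\wt(f)$ and summing gives $\val(\pi^+)+\val(\pi^-)=Q(\chi)+\wt(T)$. By \eqref{eq:val}, the better of the two orderings is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Take any ranking. Find $\chi$ with $Q(\chi)\ge0$ by conditional expectations, and apply Lemma~\ref{lem:Q}.
\end{proof}

\subsection{Optimality of the bound}

\begin{proposition}\label{prop:tight}
For every $\rho\in(0,1)$ there is a sequence of weakly-connected oriented graphs of total weight $1$ with $\MaxST(G)\to\rho$ and $\mas(G)\to\max\{\rho,\;1/2+\rho/4\}$.
\end{proposition}
\begin{proof}
For $\rho\ge2/3$, take a directed triangle with weights $\rho/2$, $\rho/2$ and $1-\rho$. Then $\mas(G)=\MaxST(G)=\rho$.

For $\rho<2/3$, take a directed triangle with all weights $\rho/2$. At one of its vertices, attach a large tournament with equal edge weights that sum to $1-3\rho/2$. Choose the tournament so that its acyclic subgraphs contain at most a $1/2+o(1)$ fraction of its edges, as holds for a random tournament~\cite{ErdosMoon}. Then $\MaxST(G)=\rho+o(1)$ and $\mas(G)=\rho+(1-3\rho/2)/2+o(1)=1/2+\rho/4+o(1)$.
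\end{proof}

\section{\textsf{FPT}-algorithm and polynomial kernel}\label{sec:fpt}

In this section all weights are rationals not less than one, and $T$ is a \emph{DFS tree} of $G$. This means that $T$ has a root $r$, and every edge of $G$ joins a vertex to one of its ancestors. The directions of the edges play no role in this definition. We write $p(v)$ for the parent of $v$, with $p(r)=r$.

An edge of $G$ is \emph{long} if its endpoints are at distance at least three in $T$. Every other edge joins a vertex to its parent or to its grandparent. We first show that long edges on many vertices yield a large excess. Then we compress the graph around the few long edges that remain.

\subsection{Limiting long edges}

Consider a long edge between a vertex $v$ and its ancestor $u$, and let $u'$ be the child of $u$ on the path to $v$. We call the pair $\{u',v\}$ the \emph{trace} of this edge. A trace is not an edge of $T$. It determines its long edge, since $u'$ is the higher of its two vertices and $u=p(u')$. Let $H$ be the undirected graph formed by all traces, with no isolated vertices.

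\begin{lemma}\label{lem:long}
One can find in polynomial time an ordering $\pi$ with
\[\fw(\pi)\ge\wt(G)/2+\wt(T)/4+|V(H)|/32 .\]
\end{lemma}
\begin{proof}
Rank the edges of $T$ by non-decreasing depth. Consider a non-tree edge between $v$ and its ancestor $u$, with $u'$ as above. Its leading edge joins $u$ and $u'$, so its two monomials in \eqref{eq:Q} are $\chi(u)\chi(u')$ and $\chi(u')\chi(v)$. Therefore $Q$ is quadratic:
\[Q(\chi)=\sum_{\{a,b\}}c_{ab}\,\chi(a)\chi(b),\]
where $\{a,b\}$ ranges over the edges of $T$ and the edges of $H$. Each trace receives a contribution from exactly one edge of $G$, so $|c_{ab}|\ge1$ on $E(H)$. The coefficients on $E(T)$ may be arbitrary.

Let $h=|V(H)|$, and take a DFS forest of $H$. It has at least $h/2$ edges. Split these edges into two classes by the parity of the depth of their upper endpoint. Each class is a union of vertex-disjoint stars, and one class has at least $h/4$ edges. The leaves of each star are siblings in a DFS forest, so they are pairwise non-adjacent in $H$.

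In each star of the larger class, keep the leaves of even depth in $T$ or the leaves of odd depth in $T$, whichever are more numerous. At least $h/8$ leaves are kept in total. The kept leaves of one star are pairwise non-adjacent in both $H$ and $T$.

For each kept leaf $b$ with center $a$, substitute $\chi(b)=\operatorname{sign}(c_{ab})\chi(a)$ into $Q$. The only monomials that become constant are those of the pairs formed by a center and one of its kept leaves. Each of them contributes $|c_{ab}|\ge1$. So the resulting polynomial has mean at least $h/8$, and conditional expectations give $\chi$ with $Q(\chi)\ge h/8$. Lemma~\ref{lem:Q} completes the proof.
\end{proof}

\subsection{Compressing the graph}

The parts of $G$ that avoid the long edges have treewidth two and are attached to the rest at no more than four vertices. We replace them by tables.

\begin{lemma}\label{lem:compress}
Let $h=|V(H)|$. In polynomial time one can compute a set $X\subseteq V(G)$ of size $\Oh(h+1)$, a family $\mathcal{B}$ of $\Oh(h+1)$ subsets of $X$ of size at most four, and for each $B\in\mathcal{B}$ a function $t_B$ on the orderings of $B$, such that
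\begin{equation}\label{eq:tables}
\mas(G)=\max_{\pi}\Big(\fw_{G[X]}(\pi)+\sum_{B\in\mathcal{B}}t_B(\pi|_B)\Big),
\end{equation}
where $\pi$ ranges over the orderings of $X$.
\end{lemma}
\begin{proof}
Let $W$ be the closure of $V(H)\cup\{r\}$ under taking lowest common ancestors in $T$. Then $|W|\le2h+1$. Put $X=W\cup p(W)$. Both endpoints of every long edge lie in $X$.

Let $C$ be a component of $T-W$, and let $a\in W$ be the parent of its top vertex. At most one vertex $b\in W$ has its parent in $C$, since the lowest common ancestor of two such vertices would lie in $C$. Put $\partial C=\{a,p(a),b,p(b)\}$ if $b$ exists, and $\partial C=\{a,p(a)\}$ otherwise. The set $C\cap X$ is $\{p(b)\}$ in the first case and empty in the second.

We claim that every neighbor in $G$ of a vertex $x\in C\setminus X$ lies in $(C\setminus X)\cup\partial C$. No long edge is incident to $x$. The parent and the grandparent of $x$ lie in $C\cup\{a,p(a)\}$. All children of $x$ lie in $C$, because $x\notin p(W)$. Hence every grandchild of $x$ lies in $C$ or equals $b$. This proves the claim.

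Let $\mathcal{B}$ be the family of distinct sets $\partial C$. Such a set is determined by $b$ if $b$ exists, and by $a$ otherwise. So $|\mathcal{B}|\le2|W|$.

For $B\in\mathcal{B}$, let $V_B$ be the union of the sets $C\setminus X$ with $\partial C=B$. Let $G_B$ be the graph on $V_B\cup B$ formed by the edges with an endpoint in $V_B$. The graphs $G_B$ and $G[X]$ partition $E(G)$, and the sets $V_B$ partition $V(G)\setminus X$.

For an ordering $\sigma$ of $B$, let $t_B(\sigma)$ be the largest forward weight in $G_B$ among the orderings that extend $\sigma$. Every ordering of $G$ restricts to orderings of $X$ and of the graphs $G_B$, which gives ``$\le$'' in \eqref{eq:tables}. Conversely, by Observation~\ref{obs:glue}, any ordering of $X$ can be merged with optimal extensions for all graphs $G_B$, one after another. This gives ``$\ge$''.

Finally, $G_B$ has no long edges. So the bags $\{v,p(v),p(p(v))\}$, arranged along $T$, give a tree decomposition of $G_B$ of width at most two. Adding $B$ to all bags raises the width to at most six, and Proposition~\ref{prop:tw} computes $t_B$ in polynomial time.
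\end{proof}

\subsection{Putting it all together}

\noindent\textbf{Theorem~\ref{thm:fpt} (restated).} \emph{For every rational $\theta\in[0,1)$, $\prob{\theta}$ can be solved in time $2^{\Oh(k/(1-\theta))}\cdot\polyI$, and it admits a polynomial kernel.}

\begin{proof}
Let $\tau=\PT_\theta(G)+k$ be the target weight, let $\kappa=k/(1-\theta)$, and let $\delta=\MaxST(G)-\MinST(G)$.

If $\delta\ge4\kappa$, then $\PT_1(G)=\PT_\theta(G)+(1-\theta)\delta/4\ge\tau$, and Theorem~\ref{thm:bound} provides a solution. This includes the case $k=0$.

Assume now that $\delta<4\kappa$, and take any DFS tree $T$. Since $\wt(T)\ge\MinST(G)$ and $\theta\kappa+k=\kappa$, we have
\[\tau=\frac{\wt(G)}2+\frac{\MinST(G)}4+\frac{\theta\delta}4+k\le\frac{\wt(G)}2+\frac{\wt(T)}4+\kappa .\]
If $|V(H)|\ge32\kappa$, then Lemma~\ref{lem:long} provides a solution. Otherwise Lemma~\ref{lem:compress} gives $X$ and $\mathcal{B}$ of size $\Oh(\kappa)$. It remains to compare the right-hand side of \eqref{eq:tables} with $\tau$. Everything so far takes polynomial time.

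\medskip\noindent\textbf{Algorithm.}
We try all choices of an ordering $\sigma_B$ for each $B\in\mathcal{B}$. A choice fixes the sum of the table entries in \eqref{eq:tables}. For $Y\subseteq X$, let $F(Y)$ be the largest forward weight in $G[Y]$ of an ordering of $Y$ consistent with all $\sigma_B$, or $-\infty$ if there is none. Then $F(\emptyset)=0$ and
\[F(Y)=\max_v\Big(F(Y-v)+\sum_{u\in Y,\ uv\in E(G)}\wt(uv)\Big).\]
Here $v$ ranges over the vertices of $Y$ that precede no other vertex of $Y$ in any $\sigma_B$. The best value of $F(X)+\sum_Bt_B(\sigma_B)$ over all choices is $\mas(G)$. The running time is $24^{|\mathcal{B}|}\cdot2^{|X|}\cdot\polyI=2^{\Oh(\kappa)}\cdot\polyI$.

\medskip\noindent\textbf{Kernel.}
If a solution was found above, we output a trivial yes-instance. Otherwise let $z\in\mathbb{Q}^d$ list the edge weights of $G[X]$, all table entries, and $\tau$. Then $d=\Oh(\kappa^2)$. For each ordering of $X$, the expression in \eqref{eq:tables} minus $\tau$ equals $z\cdot b$ for some $b\in\{-1,0,1\}^d$. We replace $z$ by the vector of Proposition~\ref{prop:ft} with $M=d+1$. This preserves the answer, and leaves an instance of bit size $\kappa^{\Oh(1)}$ of a problem in $\mathsf{NP}$.

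Unweighted \textsc{MAS} is $\mathsf{NP}$-complete~\cite{Karp}. It stays so on weakly-connected oriented graphs, by subdividing all edges and adding bridges. So in time $\kappa^{\Oh(1)}$ we obtain an equivalent question: does such a graph $G'$, with $n'$ vertices and $m'$ edges, have an acyclic subgraph with at least $t$ edges? Give every edge of $G'$ weight $4$, so that $\PT_\theta(G')=2m'+n'-1$. Output $G'$ with the parameter $\max\{0,\,4t-\PT_\theta(G')\}$. This is an equivalent instance of $\prob{\theta}$, with integer weights and of size $\kappa^{\Oh(1)}$.
\end{proof}

The proof uses only that $\tau\le\wt(G)/2+\wt(T)/4+\kappa$. So it also gives a $2^{\Oh(k)}\cdot\polyI$-time algorithm and a polynomial kernel above $\wt(G)/2+\wt(T)/4$ for any given DFS tree $T$.

\section{Complexity above the strongest bound}\label{sec:limit}

A maximum spanning tree need not be a DFS tree, so $G$ may have many edges between the tree neighbors of a single vertex. We show that such edges make the problem hard, and that they are the only obstacle. All weights in this section are integers.

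\subsection{Hardness}

\begin{lemma}\label{lem:hard}
Given a non-empty undirected graph $J$, one can construct in polynomial time a weakly-connected oriented graph $G$ with positive integer weights such that $\mas(G)=\PT_1(G)+\alpha(J)$, where $\alpha(J)$ is the independence number of $J$.
\end{lemma}
\begin{proof}
Adding two universal vertices does not change $\alpha(J)$, so we assume that $J$ has minimum degree at least two. Let $V(J)=\{1,\ldots,L\}$. The graph $G$ has a vertex $v$, and vertices $q_i$ and $o_i$ for each $i\in V(J)$. Its edges are:
\begin{itemize}
\item the \emph{star edges} $q_iv$ and $vo_i$, each of weight $L\deg_J(i)-1$;
\item the \emph{light edges} $q_io_i$, each of weight $1$;
\item the \emph{heavy edges} $o_iq_j$ and $o_jq_i$ for each $\{i,j\}\in E(J)$, each of weight $L$.
\end{itemize}
Let $C=L\sum_i\deg_J(i)$ be the total weight of the heavy edges. Every star edge weighs at least $2L-1\ge L$, so the star is a maximum spanning tree. Hence $\MaxST(G)=2(C-L)$ and $\wt(G)=3C-L$, which gives $\PT_1(G)=2C-L$.

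At every vertex, the incoming weight equals the outgoing weight. So moving the first vertex of an ordering to the end does not change $\fw$, and we may assume that $v$ comes first. The forward star edges then weigh $C-L$. It remains to show that $\mas(G-v)=C+\alpha(J)$.

An acyclic subgraph of $G-v$ that misses a heavy edge has weight at most $(C-L)+L=C$. Consider one that contains all heavy edges, and let $I$ be the set of indices of its light edges. Two adjacent $i,j\in I$ would give the cycle $q_io_iq_jo_j$. So $I$ is independent, and the weight is at most $C+\alpha(J)$.

Conversely, let $I$ be independent. List first the vertices $o_j$ with $j\notin I$, then the $q_i$ with $i\in I$, then the $o_i$ with $i\in I$, and last the $q_j$ with $j\notin I$. All heavy edges and the light edges of $I$ point forward.
\end{proof}

\subsection{Wedges and stray edges}

For the algorithm, let $T$ be any spanning tree and let $k\ge1$. We decide whether some ordering satisfies $\val(\pi)\ge\wt(T)/2+2k$. By \eqref{eq:val}, for a maximum spanning tree this is $\prob{1}$.

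\begin{definition}[Wedges]
A \emph{wedge} with \emph{center} $v$ and \emph{ends} $q,o$ is a triple $\omega=(q,v,o)$ with $qv,vo\in E(T)$. We put $N(\omega)=\wt(oq)$ if $oq\in E(G)$, and $N(\omega)=-\wt(qo)$ if $qo\in E(G)$. In the second case we call $qo$ a \emph{chord at $v$}. If $q$ and $o$ are non-adjacent, then $N(\omega)=0$.

A non-tree edge is \emph{stray} if it does not join the ends of a wedge. The \emph{imbalance} of a tree edge $e$ is $\beta(e)=\wt(e)-\sum_{\omega\ni e}N(\omega)$.
\end{definition}

For an ordering $\pi$, the sum $\sg_\pi(q,v)+\sg_\pi(v,o)+\sg_\pi(o,q)$ equals $1$ or $-1$. It depends only on the cyclic order of $q,v,o$. We call the wedge \emph{twisted} if the sum is $-1$. Equivalently, reading $\pi$ cyclically from $v$, we meet $q$ before $o$.

We use this sum to eliminate $\sg_\pi(o,q)$ from $\val(\pi)$. Since $\wt(T)=2\sum_\omega N(\omega)+\sum_e\beta(e)$, we obtain
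\begin{equation}\label{eq:split}
\val(\pi)-\wt(T)/2=2g(\pi)+R(\pi),
\end{equation}
where
\[g(\pi)=-\sum_{\omega\text{ twisted}}N(\omega),\qquad
R(\pi)=\sum_{ab\in E(T)}\beta(ab)\big(\sg_\pi(a,b)-\tfrac12\big)+\sum_{ab\text{ stray}}\wt(ab)\sg_\pi(a,b).\]
We call $-N(\omega)$ the \emph{gain} of $\omega$. Only wedges with a chord have positive gain.

Let $\rho$ be the sum of $\sum_e|\beta(e)|$ and the total weight of the stray edges. Then $|R(\pi)|\le3\rho/2$ for every $\pi$.

\begin{lemma}\label{lem:rho}
Let $D=648k$. If $\rho>(D+3D^2)^2+3D^2$, then the answer is yes.
\end{lemma}
\begin{proof}
Suppose the answer is no. By Lemma~\ref{lem:Q}, $\max Q<4k$ for every ranking. By Proposition~\ref{prop:bonami}, the variance of $Q$ is at most $D^2$ for every ranking. This variance is the sum of the squared coefficients of $Q$ as a polynomial in the signs $s_e$. We average over a uniformly random ranking.

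Let $S_2$ be the set of stray edges $f$ with $|P_f|=2$, and let $S_3$ be the set of the other stray edges. For $f\in S_3$, the leading edge is an interior edge of $P_f$ with probability at least $1/3$. In that case $P_f-\ell(f)$ consists of two disjoint paths, and these determine $P_f$. So the monomial $s_{P_f-\ell(f)}$ arises from no other edge, and its coefficient is $\pm\wt(f)$. Therefore
\[\wt(S_3)\le\sum_{f\in S_3}\wt(f)^2\le3D^2 .\]

Next consider the vector of coefficients of the monomials $s_e$. The tree edges and the edges that join the ends of wedges contribute exactly $\beta$. Write the whole vector as $\beta+z+z'$, where $z$ comes from $S_2$ and $z'$ comes from $S_3$. Then $\|z'\|_2\le\wt(S_3)$.

For $f\in S_2$ with $P_f=\{e,e'\}$, the path traverses one of these edges along its direction and the other against it. So $f$ contributes $a_{ee'}\xi_{ee'}$ to $z_e$, where $|a_{ee'}|=\wt(f)$ does not depend on the ranking, and $\xi_{ee'}=\pm1$ tells whether $e$ is ranked before $e'$. We have $\E\xi_{ee'}=0$, and $\E\xi_{ee'}\xi_{ee''}=1/3$ for $e'\ne e''$. Hence $\E z_e=0$ and
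\[\E z_e^2=\tfrac23\sum_{e'}a_{ee'}^2+\tfrac13\Big(\sum_{e'}a_{ee'}\Big)^2\ge\tfrac23\sum_{e'}a_{ee'}^2 .\]
Each edge of $S_2$ is counted for two tree edges, and all numbers are integers. So $\E\|\beta+z\|_2^2\ge\|\beta\|_1+\wt(S_2)$. By the triangle inequality,
\[\sqrt{\|\beta\|_1+\wt(S_2)}\le D+\wt(S_3)\le D+3D^2 .\]
Together with the bound on $\wt(S_3)$, this contradicts the assumption on $\rho$.
\end{proof}

Wedges with different centers can be controlled independently.

\begin{lemma}\label{lem:flex}
\begin{enumerate}
\item Suppose that for every vertex $v$ we prescribe a cyclic order on $v$ and its neighbors in $T$. Then some ordering of $V(G)$ induces all of them.
\item If $U$ induces a subtree of $T$, then every ordering of $U$ extends to an ordering of $V(G)$ in which all twisted wedges lie inside $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, root $T$, place the root, and process the vertices from the top down. When we reach $v$, the only placed vertices among $v$ and its neighbors are $v$ and its parent. Two vertices have only one cyclic order, so the children of $v$ can be inserted as prescribed.

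For the second part, grow the subtree one vertex at a time. Let $x$ be the new vertex and $v$ its neighbor in the subtree. Insert $x$ immediately after $v$ if $vx\in E(T)$, and immediately before $v$ if $xv\in E(T)$. Every new wedge has center $v$ and end $x$, and it is not twisted.
\end{proof}

\subsection{Summing up}

\noindent\textbf{Theorem~\ref{thm:limit} (restated).} \emph{$\prob{1}$ with integer weights is $\mathsf{W}[1]$-hard parameterized by $k$, and it can be solved in time $n^{k^{\Oh(1)}}\cdot\polyI$.}

\begin{proof}
Lemma~\ref{lem:hard} is a parameterized reduction from \textsc{Independent Set}, which proves hardness. We turn to the algorithm. The case $k=0$ is Theorem~\ref{thm:bound}. By Lemma~\ref{lem:rho}, we may assume that $K:=k+\rho$ is $\Oh(k^4)$. By \eqref{eq:split}, every ordering with $g(\pi)\ge K$ is a solution.

If we list $v$, then its out-neighbors in $T$, then its in-neighbors in $T$, no wedge at $v$ is twisted. Now fix an out-neighbor $o$ and a set $Y$ of in-neighbors, and use the order
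\[v,\quad\text{the other out-neighbors},\quad Y,\quad o,\quad\text{the other in-neighbors}.\]
This twists exactly the wedges $(q,v,o)$ with $q\in Y$. A symmetric order works for a fixed in-neighbor. So by Lemma~\ref{lem:flex}(1), the answer is yes unless both of the following hold:
\begin{itemize}
\item[(a)] fewer than $K$ vertices have a chord at them;
\item[(b)] for all $v$ and $x$, the chords at $v$ that are incident to $x$ have total weight less than $K$.
\end{itemize}
We check these conditions in polynomial time, and from now on we assume them.

A \emph{terminal} is an endpoint of a stray edge, an endpoint of a tree edge with non-zero imbalance, or a vertex with a chord at it. There are at most $3K$ terminals. Let $U_0$ be the vertex set of a smallest non-empty subtree of $T$ containing them. This subtree has at most $3K$ leaves. Let $Z$ be the set of vertices outside $U_0$ that are adjacent in $T$ to a vertex with a chord at it.

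For $A\subseteq Z$ and an ordering $\pi$ of $U_0\cup A$, let $\Phi_A(\pi)$ be $R(\pi)$ plus twice the total gain of the twisted wedges inside $U_0\cup A$. This is well defined, since $R$ depends only on the order of the terminals. Call $A$ \emph{good} if $\Phi_A(\pi)\ge2k$ for some $\pi$.

The algorithm answers yes if and only if there is a good set of size at most $3K^3+4K$.

\medskip\noindent\textbf{Correctness.}
If some set is good, then the answer is yes, by Lemma~\ref{lem:flex}(2) and \eqref{eq:split}. Conversely, if the answer is yes, then $Z$ is good, because no wedge with positive gain has a vertex outside $U_0\cup Z$. It remains to prove the following.

\begin{claim}
A good set $A$ of minimum size has at most $3K^3+4K$ vertices.
\end{claim}

Fix $\pi$ with $\Phi_A(\pi)\ge2k$. The vertices of $A$ are leaves of the subtree on $U_0\cup A$. For $A'\subseteq A$, let $\gamma(A')$ be the total gain of the wedges that are twisted in $\pi$ and have both ends in $A'$.

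Suppose first that $\gamma(A)\ge K$. Take an inclusion-minimal $A'\subseteq A$ with $\gamma(A')\ge K$. Removing one vertex from $A'$ decreases $\gamma$ by at least $1$, by minimality, and by less than $K$, by (b). Hence $\gamma(A')<2K$. These decreases sum to $2\gamma(A')$, so $|A'|<4K$.

At each $v\in U_0$, prescribe the following order: $v$, its out-neighbors outside $A'$, its neighbors in $A'$ as they appear in $\pi$ read cyclically from $v$, and its in-neighbors outside $A'$. At all other vertices, prescribe an order that twists no wedge. Lemma~\ref{lem:flex}(1) gives an ordering whose twisted wedges are exactly those counted by $\gamma(A')$. Its restriction to $U_0\cup A'$ shows that $A'$ is good. Therefore $|A|<4K$.

Suppose now that $\gamma(A)<K$. For $x\in A$, let $m(x)$ be the total gain of the twisted wedges inside $U_0\cup A$ that contain $x$. The set $A-x$ is not good, so $m(x)\ge1$. Thus
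\[|A|\le\sum_{x\in A}m(x)=2\gamma(A)+\gamma',\]
where $\gamma'$ is the total gain of the twisted wedges with one end in $A$ and the other in $U_0$. By (a), fewer than $K$ centers can contribute positively to $\gamma'$. Each of them has at most $3K$ tree neighbors in $U_0$. By (b), each such neighbor contributes less than $K$. So $\gamma'\le3K^3$, and the claim follows.

\medskip\noindent\textbf{Running time.}
There are $n^{\Oh(K^3)}$ sets $A$ to test. Up to an additive constant, $\Phi_A$ is a linear combination of the values $\sg_\pi(a,b)$, where $a,b$ are both terminals or are at distance at most two in the subtree on $U_0\cup A$. So maximizing $\Phi_A$ is an instance of weighted \textsc{MAS} on these pairs.

The subtree has maximum degree $\Oh(K^3)$. Its closed neighborhoods, each extended by all terminals, form a tree decomposition of this instance of width $\Oh(K^3)$. By Proposition~\ref{prop:tw}, one test takes time $2^{k^{\Oh(1)}}\cdot\polyI$.
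\end{proof}

If $T$ has maximum degree $\Delta$, then $|Z|\le K\Delta$. So the same algorithm is $\mathsf{FPT}$ in $k+\Delta$.

\section{Conclusion}\label{sec:concl}

For acyclic subgraphs, the Poljak--Turz\'{i}k bound holds with the maximum spanning tree. Every guarantee $\PT_\theta$ with $\theta<1$ can be exceeded in single-exponential time and admits a polynomial kernel, while $\PT_1$ cannot be exceeded in $\mathsf{FPT}$ time unless $\mathsf{FPT}=\mathsf{W}[1]$.

Our methods do not address the guarantee $\MaxST(G)$ itself, which is the larger of the two bounds when the tree carries more than two thirds of the weight. In particular, the following question of~\cite{KS} is not settled here.

\begin{problem}
Does \textsc{MAS} above $\MaxST(G)$ with integer weights have a polynomial kernel?
\end{problem}

Lemma~\ref{lem:compress} leaves $\Oh(k)$ vertices, but it also leaves tables. Converting these back into an instance of \textsc{MAS} costs a polynomial blow-up.

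\begin{problem}
Does $\prob{0}$ have a kernel with $\Oh(k)$ vertices, as it does for unit weights~\cite{EM}?
\end{problem}

Finally, the algorithm for $\theta=1$ uses integrality, both in Lemma~\ref{lem:rho} and in bounding the size of a good set.

\begin{problem}
Is $\prob{1}$ in $\mathsf{XP}$ for rational weights not less than one?
\end{problem}

\end{document}
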